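\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{invariant}{Invariant}
\newcommand{\vstar}{{\nu^*}}
\newcommand{\DI}{\texttt{DI}}
\newcommand{\PR}{\texttt{PR}}
\newcommand{\Tho}{\texttt{Thorup}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{A Simple Fully Dynamic Algorithm for All Pairs All Shortest Paths
and Betweenness Centrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to maintain all shortest paths between all pairs of vertices
(APASP), and all betweenness centrality scores, in an $n$-node digraph with
positive real weights under vertex updates. Pontecorvi and Ramachandran achieved
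amortized update time $O(\vstar^2\log^2 n)$, where $\vstar=\Omega(n)$ bounds the
number of edges on shortest paths through one vertex. We give a short,
self-contained proof of this bound by means of a simpler algorithm, which in fact
runs in $O(n\,\vstar\log^2 n)$ amortized time.

The algorithm keeps a single collection of ordinary paths, in the style of
Demetrescu and Italiano. It has no tuples, no path counts and no per-level data
structures. Ties are handled by storing one shortest path for each edge of each
shortest path dag. Old paths are handled by combining two of them only when the
time spans over which they were reported shortest intersect.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph with positive edge weights and distance
function $d$. The \emph{out-dag} $D_x$ of a vertex $x$ consists of the edges
$(b,y)$ with $d(x,b)+w(b,y)=d(x,y)<\infty$. The shortest paths (SPs) that start
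at $x$ are exactly the paths from $x$ in $D_x$. The \emph{all pairs all shortest
paths (APASP)} problem~\cite{NPR14b} asks us to maintain all the dags $D_x$ as
$G$ changes.

An \emph{update} at a vertex $v$ may insert, delete and reweight any edges
incident on $v$. We take $V=\{1,\dots,n\}$ and treat an absent vertex as isolated,
so vertex insertions and deletions are included. As usual, arithmetic on weights,
path counts and scores has unit cost.

If one SP per pair is enough, the method of Demetrescu and Italiano~\cite{DI04}
(\DI) takes $O(n^2\log^3 n)$ amortized time per update, and that of
Thorup~\cite{Thorup04} (\Tho) takes $O(n^2\log^2 n)$. For APASP, Nasre,
Pontecorvi and Ramachandran treated decrease-only and increase-only
updates~\cite{NPR14,NPR14b}. Pontecorvi and Ramachandran~\cite{PR14,PR15} (\PR)
then gave two fully dynamic algorithms. The faster one, {\sc ffd}, has the best
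bound that we know of, but the algorithm and its proof are long.

\head{Betweenness Centrality (BC).}
Write $\sigma_{xy}$ for the number of SPs from $x$ to $y$, and $\sigma_{xy}(v)$ for
the number of those that contain $v$. The BC score of $v$ is the sum of
$\sigma_{xy}(v)/\sigma_{xy}$ over all $x,y\ne v$ with $\sigma_{xy}>0$.
Table~\ref{tab} lists bounds for exact BC in weighted digraphs with $m$ edges.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
\hline
{\bf Paper} & {\bf Time} & {\bf Update Type}\\ \hline\hline
Brandes~\cite{Brandes01} & $O(mn+n^2\log n)$ & static\\
Nasre et al.~\cite{NPR14} & $O(n\,\vstar)$ & decrease-only\\
Nasre et al.~\cite{NPR14b} & $O(\vstar^2\log n)$ & increase-only\\
\PR, basic~\cite{PR14} & $O(\vstar^2\log^3 n)$ & fully dynamic\\
\PR, {\sc ffd}~\cite{PR14,PR15} & $O(\vstar^2\log^2 n)$ & fully dynamic\\
{\bf This paper} & $O(n\,\vstar\log^2 n)$ & {\bf fully dynamic}\\ \hline
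\end{tabular}
\caption{Related results. The last four bounds are amortized.}
\label{tab}
\end{table}

\head{Our Results.}
Let $\vstar$ bound the number of edges that lie on SPs through any one vertex, in
every graph of the update sequence and in all its vertex-induced subgraphs. As
in~\cite{PR14}, we take $\vstar=\Omega(n)$.

\begin{theorem}\label{th:main}
There is a deterministic algorithm that, over any sequence of $\Omega(n)$ updates
to an $n$-node graph, maintains APASP and all BC scores in amortized time
$O(n\,\vstar\log^2 n)$ per update. In particular, the amortized time is
$O(\vstar^2\log^2 n)$.
\end{theorem}

This gives both bounds of Theorem~1 in~\cite{PR14} under the same hypotheses. We
obtain them with a new algorithm, and do not reanalyze the two algorithms of that
paper. Apart from balanced search trees, the only outside result we use is the
static accumulation step of Brandes.

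\head{Discussion of the Parameter $\vstar$.}
Every edge of $D_x$ lies on an SP that contains $x$, so $|D_x|\le\vstar$. This is
the only property of $\vstar$ that the proof needs. When $\vstar=O(n)$, our bound
and that of {\sc ffd} are both $O(n^2\log^2 n)$. For larger $\vstar$, which may
reach $\Theta(n^2)$, ours is smaller by a factor of $\vstar/n$.

\head{Overview of the Paper.}
Section~\ref{sec:bc} reduces BC to APASP, and Section~\ref{sec:bkg} explains what
we take from earlier work. The algorithm and its correctness are in
Section~\ref{sec:alg}, and the time bound is in Section~\ref{sec:cost}.
Section~\ref{sec:concl} concludes.

\section{Fully Dynamic Betweenness Centrality}\label{sec:bc}

Brandes~\cite{Brandes01} showed that $BC(v)=\sum_{x\ne v}\delta_x(v)$, where
$\sigma_{xx}=1$ and, for $y,b\neq x$,
\[
\sigma_{xy}=\sum_{b:\,(b,y)\in D_x}\sigma_{xb},
\qquad
\delta_x(b)=\sum_{y:\,(b,y)\in D_x}\frac{\sigma_{xb}}{\sigma_{xy}}\bigl(1+\delta_x(y)\bigr).
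\]
These recurrences are evaluated by one pass over $D_x$ in topological order and
one in reverse order. Our algorithm writes out every $D_x$ after every update. As
in~\cite{NPR14,PR14}, we then recompute all path counts and BC scores in
$O(n\,\vstar)$ time. It remains to maintain the dags.

\section{Background}\label{sec:bkg}

This section gives credit and motivation. None of the results mentioned in it is
used in our proofs.

\subsection{The \DI\ Method}

\DI\ calls a path \emph{locally shortest} if deleting either of its end vertices
leaves an SP. It stores each path through pointers to these two subpaths. An
update first removes the paths through the updated vertex (\emph{cleanup}). It
then runs Dijkstra's algorithm on all pairs at once, building new paths from
overlapping SPs (\emph{fixup}). Insertions of paths are charged to removals. Paths
that have ceased to be shortest are retained, and \emph{dummy updates} keep their
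number small. We adopt this whole framework; see~\cite{PSSZ} for a concise
account.

\subsection{The \Tho\ and \PR\ Methods}

\Tho, following a reduction of Henzinger and King~\cite{HK01}, maintains
$O(\log n)$ nested \emph{level graphs} governed by a binary counter. It saves a
logarithmic factor because each path it generates is locally shortest in a single
level graph. The basic \PR\ algorithm uses the same counter to schedule its dummy
updates, and uses the level graphs only in its analysis. We take both ideas from
it.

To handle ties, \PR\ uses the \emph{tuples} of~\cite{NPR14b}, which bundle and
count the paths with given first edge, last edge and weight. One tuple can mix
paths of different ages, so {\sc ffd} splits each count by level, and keeps
per-level extension sets and distance histories. The conclusion of~\cite{PR14}
asks whether the $\log^2 n$ bound is possible without maintaining the levels. It
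suggests combining only currently shortest paths, and points out the obstacle:
when an old path becomes shortest again, some of its extensions may be missing.

Two ingredients are, to our knowledge, new. The first is the asymmetric notion of
a candidate in Definition~\ref{def}, which replaces tuples. (Lexicographic
tie-breaking itself is standard; see for example~\cite{HM94}.) The second is the
rule in Invariant~\ref{inv}, which replaces the level structures and removes the
obstacle just described.

\section{A Simple Fully Dynamic APASP Algorithm}\label{sec:alg}

\subsection{Canonical Paths, Tight Paths and Candidates}

Paths may repeat vertices, although SPs never do. A path is \emph{trivial} if it
has no edge. For a nontrivial path $p$, the \emph{prefix} $\ell(p)$ is $p$ without
its last vertex, and the \emph{suffix} $r(p)$ is $p$ without its first vertex.

\begin{definition}\label{def}
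Fix a graph $H$. The \emph{canonical} path $\pi(x,y)$ is the SP from $x$ to $y$
whose vertex sequence, read backward from $y$, is lexicographically least. A
nontrivial path $p$ is \emph{tight} if it is an SP and $\ell(p)$ is canonical. It
is a \emph{candidate} if it is a single edge, or if $\ell(p)$ is canonical and
$r(p)$ is tight.
\end{definition}

\begin{lemma}\label{lem:basic}
In any graph $H$:
\begin{enumerate}
\item Every subpath of a canonical path is canonical.
\item The tight paths from $x$ to $y$ are the paths $\pi(x,b)\,y$ with
$(b,y)\in D_x$. If there are any, the one with the least $b$ is $\pi(x,y)$.
\item Every tight path is a candidate.
\item A canonical (tight) path of $H$ that lies in a subgraph $H'$ is canonical
(tight) in $H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take two distinct SPs with the same endpoints. Neither is a final segment of
the other, so read backward they differ at some position. Hence replacing a
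subpath of an SP by a lexicographically smaller SP yields a lexicographically
smaller SP.

(2) The path $\pi(x,b)\,y$ is an SP exactly when $(b,y)\in D_x$. These paths have
distinct next-to-last vertices, and by (1) they include $\pi(x,y)$ when $x\neq y$.

(3) Let $p$ be tight with at least two edges. Then $r(p)$ is an SP, and its prefix
is a subpath of $\ell(p)$, which is canonical. By (1), $r(p)$ is tight.

(4) If $H'$ contains an SP of $H$ from $x$ to $y$, then the SPs of $H'$ from $x$
to $y$ are exactly those of $H$ that lie in $H'$. This proves the claim for
canonical paths. For a tight path, apply it to the prefix.
\end{proof}

So the tight paths from $x$ correspond one-to-one to the edges of $D_x$, and it is
enough to find the tight paths. Put $K=n\,\vstar+2n^2=O(n\,\vstar)$.

\begin{lemma}\label{lem:count}
Let $H$ be an induced subgraph of a graph in the update sequence. A candidate in
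$H$ is determined by its first vertex and its last edge. At most $K$ candidates in
$H$ contain a given vertex $v$.
\end{lemma}

\begin{proof}
A candidate $p$ with first vertex $x$ and last edge $(b,y)$ equals $\pi(x,b)\,y$.
There are at most $2n^2$ triples $(x,b,y)$ with $v=x$ or $v=y$. Otherwise $v$ is
an internal vertex of $p$, so the SP $r(p)$ visits $v$ and later uses $(b,y)$.
Then $(b,y)$ lies in the out-dag of $v$ in $H$. This leaves $n$ choices for $x$
and $\vstar$ for $(b,y)$.
\end{proof}

\subsection{Data Structures}\label{sec:ds}

We work in \emph{phases}. Step $0$ of a phase builds everything from scratch for
the current graph $G_0$. Step $t=1,\dots,n$ handles an update at a vertex $v_t$,
which produces the graph $G_t$. After step $n$ a new phase begins.

\head{The path system.}
We store a set of paths that contains all trivial paths and is closed under $\ell$
and $r$. The record of a nontrivial path $p$ holds its first vertex, last edge and
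weight, and pointers to $\ell(p)$ and $r(p)$. Every record also lists the stored
paths of which it is the prefix or the suffix. The nontrivial stored paths from
$x$ to $y$ are kept in a balanced search tree $P(x,y)$, ordered by weight.

\head{Spans.}
Step $t$ will \emph{report} each nontrivial canonical path and each tight path of
$G_t$. A stored path $p$ has two \emph{spans}. The span $C(p)$ is the interval of
steps from the first to the latest report of $p$ as canonical, and $T(p)$ is the
same for reports as tight. Both are empty when $p$ is inserted, and we regard them
as empty when $p$ is not stored. The path need not have been shortest throughout a
span. The algorithm maintains the following rule.

\begin{invariant}\label{inv}
The system holds exactly one record for each trivial path, each edge of the current
graph, and each path $p$ with two or more edges such that
\[
C(\ell(p))\cap T(r(p))\neq\emptyset ,
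\]
and it holds no other records.
\end{invariant}

To maintain it, each stored path $q$ has two doubly linked lists,
\[
L(q)=\{p: r(p)=q,\ C(p)\ne\emptyset\},\qquad
R(q)=\{p': \ell(p')=q,\ T(p')\ne\emptyset\}.
\]
A path is appended when its span becomes nonempty, so each list is sorted by the
start of the span. During a step, the members of a list whose span ends at that
step are also kept in a temporary sublist. For $p\in L(q)$ and $p'\in R(q)$, we
write $p\oplus p'$ for the path with prefix $p$ and suffix $p'$.

\subsection{Pseudocode}

For $t\ge1$ let $\lambda(t)$ be the largest power of two that divides $t$, and put
\[
J_t=\{t-\lambda(t)+1,\dots,t\},\qquad U_t=\{v_i: i\in J_t\},\qquad U_0=V .
\]
Step $t$ (Algorithm~\ref{alg:update}) discards every nontrivial path that meets
$U_t$, and then runs fixup once. Note that $v_t\in U_t$.

\begin{algorithm}[ht]
\DontPrintSemicolon
remove every nontrivial stored path that contains a vertex of $U_t$\;\label{ln:clean}
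insert the edges of $G_t$ that are incident on $U_t$\;\label{ln:edges}
settle each pair $(x,x)$, with $\pi(x,x)$ the trivial path; all other pairs are unsettled\;
\While{some unsettled pair has $P(x,y)\neq\emptyset$}{
  choose such a pair $(x,y)$ for which the least weight in $P(x,y)$ is smallest\;\label{ln:choose}
  $M\leftarrow$ the paths of least weight in $P(x,y)$\;\label{ln:M}
  $Z\leftarrow\{p\in M:\ \ell(p)=\pi(x,b)$, where $(b,y)$ is the last edge of $p\}$\;\label{ln:Z}
  output the last edges of the paths in $Z$ as the edges of $D_x$ that enter $y$\;
  settle $(x,y)$, with $\pi(x,y)$ the path in $Z$ whose $b$ is least\;
  call {\sc report-tight}$(p,t)$ for each $p\in Z$, then {\sc report-canonical}$(\pi(x,y),t)$\;
}
\caption{{\sc update}$(t)$}\label{alg:update}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
$q\leftarrow r(p)$\;
\eIf{$C(p)=\emptyset$}{
  $C(p)\leftarrow[t,t]$; append $p$ to $L(q)$\;
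  $X\leftarrow\{p'\in R(q): T(p')$ ends at $t\}$\;
}{
  let $C(p)=[f,g]$; $C(p)\leftarrow[f,t]$\;
  $X\leftarrow\{p'\in R(q): T(p')$ starts after $g\}$\;
}
insert $p\oplus p'$ for each $p'\in X$\;
\caption{{\sc report-canonical}$(p,t)$}\label{alg:report}
\end{algorithm}

Procedure {\sc report-tight} is the mirror image of Algorithm~\ref{alg:report}. It
exchanges $r$ with $\ell$, $C$ with $T$, and $L$ with $R$, and it inserts
$p'\oplus p$. In both procedures $X$ is either a temporary sublist or a final
segment of a list, so it is found in $O(1+|X|)$ time.

A nontrivial path contains a vertex $u$ if and only if its prefix or its suffix
does. Line~\ref{ln:clean} therefore finds its paths by a search from the trivial
paths of $U_t$, in constant time per path found, and unlinks them from all lists
and trees. Line~\ref{ln:choose} uses a priority queue of the unsettled pairs, which
is adjusted whenever a path is inserted.

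\subsection{Correctness}

\begin{lemma}\label{lem:inv}
Invariant~\ref{inv} holds after line~\ref{ln:edges} and after every report. At
these times every stored path is a path of $G_t$, with its current weight.
\end{lemma}

\begin{proof}
Consider lines~\ref{ln:clean}--\ref{ln:edges} and a path $p$ with two or more
edges. If $p$ avoids $U_t$, then nothing changes for $p$, $\ell(p)$ or $r(p)$. If
$p$ meets $U_t$, then it is no longer stored, and one of $\ell(p)$, $r(p)$ meets
$U_t$ and now has empty spans. So the invariant is restored. All changed edges are
incident on $v_t\in U_t$, so the stored paths are paths of $G_t$. Later insertions
only combine such paths.

A change of $C(p)$ affects the condition only for the paths $p\oplus p'$ with
$p'\in R(r(p))$. No span extends beyond $t$. Hence a span meets $[t,t]$ exactly
when it ends at $t$. Likewise, it meets $[f,t]$ but not $[f,g]$ exactly when it
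starts after $g$. So Algorithm~\ref{alg:report} inserts precisely the paths that
newly satisfy the condition. The case of {\sc report-tight} is symmetric.
\end{proof}

\begin{lemma}\label{lem:correct}
Step $t$ settles every pair at finite distance in $G_t$. When it settles a pair
$x\ne y$, the paths in $M$ are SPs, $Z$ is the set of tight paths from $x$ to $y$,
and $\pi(x,y)$ is canonical. Hence the step outputs every $D_x$ correctly.
\end{lemma}

\begin{proof}
We use induction on the iterations of the loop. If no unsettled pair is at finite
distance, the loop ends. Otherwise let $\Delta$ be the least distance of an
unsettled pair. We claim that every tight path $p$ of weight $\Delta$ is stored.
This is clear for an edge. For a longer $p$, Lemma~\ref{lem:basic}(3) says that
$\ell(p)$ is canonical and $r(p)$ is tight. Both weigh less than $\Delta$, so their
endpoint pairs are settled and both have been reported in this step. Thus
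$t\in C(\ell(p))\cap T(r(p))$, and $p$ is stored by Invariant~\ref{inv}.

So some unsettled pair has a stored path of weight $\Delta$, and no unsettled pair
has a lighter one. The pair chosen in line~\ref{ln:choose} is therefore at distance
$\Delta$, and $M$ consists of SPs and includes all its tight paths. For each last
edge $(b,y)$ in $M$ we have $d(x,b)<\Delta$, so $\pi(x,b)$ is already correct.
Line~\ref{ln:Z}, a pointer comparison, thus selects exactly the tight paths. The
rest follows from Lemma~\ref{lem:basic}(2).
\end{proof}

\section{Complexity of the Algorithm}\label{sec:cost}

\subsection{Stamps and Level Graphs}

The following notions appear only in the analysis. At the end of step $t$, the
\emph{stamp} of a vertex $u$ is the last $s\le t$ with $u\in U_s$. The \emph{level
graph} $\Gamma_s$ is the subgraph of $G_t$ induced by the vertices of stamp at most
$s$. None of these vertices has been updated after step $s$, so
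\begin{equation}\label{eq:sub}
\Gamma_s\text{ is a subgraph of }G_g\text{ whenever } s\le g\le t .
\end{equation}
A \emph{newest} vertex of a path is one of largest stamp, and that stamp is the
stamp of the path. Let $z=\log_2 n+2$.

\begin{lemma}\label{lem:stamps}
If $s\in J_t$, then $U_s\subseteq U_t$. At the end of any step there are at most
$z$ distinct stamps.
\end{lemma}

\begin{proof}
Let $s\in J_t$ with $s<t$. Then $s=t-\lambda(t)+j$ with $0<j<\lambda(t)$, so
$\lambda(s)=\lambda(j)\le j$. Hence $J_s\subseteq J_t$ and $U_s\subseteq U_t$.

For $s\ge 1$ put $s'=s+\lambda(s)$. Since $\lambda(s')\ge2\lambda(s)$, we have
$s\in J_{s'}$ and so $U_s\subseteq U_{s'}$. Thus the stamp $s$ has disappeared by
the end of step $s'$. A positive stamp $s$ that is present at the end of step $t$ is
therefore the unique multiple of $\lambda(s)$ in $(t-\lambda(s),t]$. There are at
most $\log_2 n+1$ values of $\lambda(s)$, and there is also the stamp $0$.
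\end{proof}

The next lemma is the reason for requiring the spans to intersect.

\begin{lemma}\label{lem:key}
At the end of any step, a nontrivial stored path $p$ of stamp $s$ is a candidate in
$\Gamma_s$.
\end{lemma}

\begin{proof}
The path lies in $\Gamma_s$, so we may assume that it has at least two edges. Pick
$\theta\in C(\ell(p))\cap T(r(p))$. One of $\ell(p)$, $r(p)$ contains a vertex of
$U_s$. Its present record was therefore inserted after line~\ref{ln:clean} of step
$s$, and its spans start no earlier than $s$. Hence $\theta\ge s$, and \emph{both}
$C(\ell(p))$ and $T(r(p))$ end at step $s$ or later.

By Lemma~\ref{lem:correct}, $\ell(p)$ is thus canonical in some $G_g$ and $r(p)$ is
tight in some $G_{g'}$, with $g,g'\ge s$. By~\eqref{eq:sub} and
Lemma~\ref{lem:basic}(4), $\ell(p)$ is canonical and $r(p)$ is tight in $\Gamma_s$.
\end{proof}

\subsection{Amortized Cost}

\begin{lemma}\label{lem:insert}
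A phase makes $O(nK\log n)$ insertions into the path system.
\end{lemma}

\begin{proof}
We count nontrivial paths. By Lemmas~\ref{lem:count}, \ref{lem:stamps}
and~\ref{lem:key}, at the end of any step each vertex
\begin{itemize}
\item[(a)] lies on at most $zK$ stored paths, and
\item[(b)] is a newest vertex of at most $K$ stored paths.
\end{itemize}

Consider a path removed in step $t\geq 1$, with stamps taken at the end of step
$t-1$. By (a), at most $zK$ such paths contain $v_t$. Any other one contains a
vertex $v_i$ with $i\in J_t$ and $i<t$. Its stamp $s$ then satisfies $i\le s<t$, so
$s\in J_t$, and its newest vertices lie in $U_s\subseteq U_t$. By (b), there are at
most $|U_t|\,K\le\lambda(t)K$ such paths.

Also by (b), at most $nK$ paths remain at the end of the phase. Every inserted path
is either removed or remains. At most $n/2^k$ steps have $\lambda(t)=2^k$, so the
number of insertions is at most
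\[
nK+\sum_{t=1}^{n}\bigl(z+\lambda(t)\bigr)K=O(nK\log n). \qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main}.}
Correctness follows from Lemma~\ref{lem:correct} and Section~\ref{sec:bc}. The
system has polynomial size by Lemma~\ref{lem:insert}. So inserting a path and later
removing it costs $O(\log n)$, including the work on trees, lists and the priority
queue. These costs add up to $O(nK\log^2 n)$ per phase.

Now consider the other work in step $t$. Setting up the priority queue and settling
the pairs takes $O(n^2\log n)$ time. A path in one of the sets $M$ is an SP of
$G_t$, so if it starts at $x$, its last edge is in $D_x$. By Lemmas~\ref{lem:key}
and~\ref{lem:count}, it is determined by $x$, this edge and its stamp. Hence the
sets $M$ hold at most $z\,n\,\vstar$ paths in all. Each takes $O(\log n)$ time to
retrieve, test and report, apart from the insertions already counted. The BC scores
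take $O(n\,\vstar)$ time. The total for the step is $O(K\log^2 n)$.

A phase, including its step $0$, therefore costs $O(nK\log^2 n)$. Every phase but
the last handles $n$ updates, and there are $\Omega(n)$ updates in all. The
amortized time per update is $O(K\log^2 n)=O(n\,\vstar\log^2 n)$. \qed

\section{Conclusion}\label{sec:concl}

We have obtained the {\sc ffd} bound, with one factor $\vstar$ replaced by $n$, from
one path system and one fixup per update. No level graph is maintained, which
answers the question raised at the end of~\cite{PR14}.

The SPs from $x$ to $y$ can be listed in time proportional to their total number of
edges by walking backward from $y$ in $D_x$. If the in-dags are wanted as well, a
second copy of the algorithm on the reversed graph provides them, since reversal
preserves $\vstar$. A stored path is determined by its stamp, first vertex and last
edge, so the space is $O(n^2+mn\log n)$ when no graph in the sequence has more than
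$m$ edges. This is within the $\widetilde O(m\,\vstar)$ space of~\cite{PR14} for
$m\geq n$.

The dags have total size $O(n\,\vstar)$, and decrease-only updates can be handled in
that much time~\cite{NPR14}. We do not know whether either of the two logarithmic
factors can be removed in the fully dynamic case.

\end{document}
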